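\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbf X}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{The rate of early stopped $L^2$-boosting\\ in sparse high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Componentwise $L^2$-boosting is widely used as an inexpensive alternative to the Lasso. Under sparse eigenvalue conditions, however, optimal rates are known only for modified versions of the algorithm. We prove that the original algorithm does not attain them. There are designs with sparse eigenvalues bounded away from zero and infinity, and a signal with two nonzero coefficients, for which every choice of step sizes and stopping time has risk at least of order $(\log(p)/n)^{1/2-\rho}$, where $\rho>0$. The Lasso attains $\log(p)/n$ there. Conversely, under a restricted isometry condition with constant $\delta$, a sequential stopping rule that does not use the noise level attains the sparse oracle risk up to a factor $R^{C\delta}$, where $R$ is a signal-to-noise ratio. This yields optimal adaptation for isotropic random designs. Finally, we show that for every step size less than one the exponent is of exact order $\delta$. For no step size does a fixed $\delta>0$ guarantee the minimax rate.
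\end{abstract}

\section{Introduction}

The statistical analysis of an iterative method raises two questions: whether its path contains a good estimator, and whether that estimator can be recognized without computing the rest of the path. We study both for $L^2$-boosting in the model
\begin{equation}\label{eq:model}
Y=f^*+\varepsilon,\qquad f^*=\X\beta^*,\qquad \varepsilon\sim N(0,\sigma^2I_n).
\end{equation}
Unless stated otherwise, the design $\X\in\mathbb R^{n\times p}$ is deterministic, and its columns $X^{(j)}$ have unit norm for the empirical inner product $\langle a,b\rangle_n:=n^{-1}\sum_ia_ib_i$. We write $\Gamma:=\X^\top\X/n$ and
\[
\mu^2:=\frac{\sigma^2\log p}{n}.
\]

The algorithm is due to Friedman \cite{F} and B\"uhlmann and Yu \cite{BY}. Given a step size $\nu\in(0,1]$, it starts from $\beta^{(0)}=0$ and iterates
\begin{equation}\label{eq:alg}
g^{(m)}:=\frac{\X^\top(Y-\X\beta^{(m)})}{n},\qquad
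j_m\in\operatorname*{arg\,max}_{j\le p}|g^{(m)}_j|,\qquad
\beta^{(m+1)}:=\beta^{(m)}+\nu g^{(m)}_{j_m}e_{j_m}.
\end{equation}
Ties may be broken arbitrarily, and we call any resulting sequence a \emph{run}. We set
\[
\widehat F^{(m)}:=\X\beta^{(m)},\qquad \lambda_m:=\|g^{(m)}\|_\infty,\qquad r_m:=\|Y-\widehat F^{(m)}\|_n .
\]
For $\nu=1$, this is the matching pursuit of Mallat and Zhang \cite{MZ}, also called the pure greedy algorithm.

For small $\nu$, the boosting path often resembles the Lasso path, see Efron et al.\ \cite{EHJT}. If $\beta^*$ is $s$-sparse and the sparse eigenvalues of $\Gamma$ are bounded away from zero and infinity, the Lasso has risk $O(s\mu^2)$, see Bickel et al.\ \cite{BRT}. This is the minimax rate for $p\ge s^{1+c}$, see Raskutti et al.\ \cite{RWY}. Whether boosting does as well has remained open. B\"uhlmann \cite{B} proved consistency. Luo, Spindler and Kueck \cite{LSK} obtained a rate that is a design-dependent power of $s\mu^2$. In the preprint version of their paper, this power is about $0.54$ for nearly orthogonal designs. Su, Li and Liu \cite{SLL} obtain the rate $\|\beta^*\|_1\mu$ for the boosting flow under the hypothesis that the $\ell^1$-norm of the path stays of order $\|\beta^*\|_1$. Without noise, exponential convergence is known under conditions that prevent any wrong variable from being selected, see Gribonval and Vandergheynst \cite{GV}.

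Optimal rates have instead been proved for \emph{orthogonal} matching pursuit, which refits all selected variables in each step, see Zhang \cite{Z} and Ing \cite{I}. Stankewitz \cite{S}, whose work is our starting point, showed that these rates are preserved under sequential early stopping, given a sufficiently accurate estimate of the noise level.

We show that these guarantees do not extend to \eqref{eq:alg}, and we quantify how close to orthogonal the design must be to restore them. The rest of this section states the results. Section \ref{sec:lower} proves the general lower bound, Section \ref{sec:upper} proves the oracle inequality, and Section \ref{sec:sharp} treats its sharpness.

\subsection{A lower bound for all step sizes and stopping times}

The \emph{sparse eigenvalues of order $k$} are the eigenvalues of the principal submatrices $\Gamma_J$ with $|J|\le k$.

\begin{theorem}[Failure of the sparse rate]\label{thm:A}
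There are numerical constants $c,\rho,A>0$ with the following property. Let $\sigma=1$, $\beta^*=(1,1,0,\dots,0)$, $p\ge n^A$ and $\log p=o(n)$. For large $n$, there is a design whose sparse eigenvalues of order $cn/\log p$ lie in $[c,3]$ and for which
\[
\inf_{\nu\in(0,1]}\ \inf_{m\ge0}\ \|\widehat F^{(m)}-f^*\|_n^2\ \ge\ c\Big(\frac{\log p}{n}\Big)^{1/2-\rho}
\]
with probability converging to one. This remains true if the first infimum is taken over all sequences of step sizes $\nu_0,\nu_1,\dots\in(0,1]$.
\end{theorem}

The infima are taken after the data have been observed, so the bound covers every method of tuning. On the same designs, the Lasso has risk $O(\log(p)/n)$ by \cite{BRT}. Boosting even misses the ``slow rate'' $\|\beta^*\|_1\sqrt{\log(p)/n}$, which the Lasso attains without any condition on the design.

The closest earlier lower bounds are those of Livshitz and Temlyakov \cite{LT} and Klusowski and Siegel \cite{KS}. They concern the number of iterations that noiseless matching pursuit needs on general infinite dictionaries. They impose no eigenvalue condition, and the construction in \cite{KS} does not cover small step sizes. Our construction is different.

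\subsection{An oracle inequality under restricted isometry}

For the positive results, we use the following assumption.
\begin{enumerate}
\item[] \textbf{(RIP$(k,\delta)$):} $\|\Gamma_J-I\|_{\rm op}\le\delta$ for all $|J|\le k$, where $k\in\mathbb N$ and $0<\delta\le1/4$.
\end{enumerate}
We stop at
\begin{equation}\label{eq:tau}
\tau:=\inf\{m\ge0:\lambda_m\le\kappa r_m\},\qquad \kappa:=24\sqrt{\log(p)/n}.
\end{equation}
This rule is sequential and involves neither $\sigma$ nor the sparsity. It thresholds the ratio $r_{m+1}^2/r_m^2$, as proposed in \cite{LSK}.

\begin{theorem}[Oracle inequality for the empirical risk]\label{thm:B}
There are numerical constants $c_0,C_0,c,C>0$ with the following property. Let $f^*\in\mathbb R^n$ be arbitrary, and let
\[
\mathcal R\ge\min_{\beta\in\mathbb R^p}\big(\|f^*-\X\beta\|_n^2+(1+\|\beta\|_0)\mu^2\big),\qquad
\mathcal L:=\Big(e+\frac{\|f^*\|_n^2}{\mathcal R}\Big)^{C_0\delta}.
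\]
Assume RIP$(k,\delta)$ with $\mathcal L\mathcal R/\mu^2<k\le c_0n/\log p$. Then, with probability at least $1-2/p-2e^{-cn}$, for all $\nu\in(0,1]$,
\[
\|\widehat F^{(\tau)}-f^*\|_n^2\le C\mathcal L\mathcal R,\qquad
\|\beta^{(\tau)}\|_0\le\frac{\mathcal L\mathcal R}{\mu^2},\qquad
\tau\le\frac{C\mathcal L\mathcal R}{\nu\mu^2}\log\Big(e+\frac{\|f^*\|_n^2}{\mathcal R}\Big).
\]
\end{theorem}

For isotropic random designs, the factor $\mathcal L$ tends to one. In this setting, the algorithm is applied to the normalized columns, and $\widehat\beta$ denotes the coefficients of $\widehat F^{(\tau)}$ on the original scale.

\begin{corollary}[Optimal adaptation for isotropic designs]\label{cor:iso}
Let the rows of $\X$ be i.i.d., centered and independent of $\varepsilon$, with covariance $I_p$ and bounded subgaussian parameter. Set $\mathcal R_0:=\mu^2+\sum_j\min(|\beta^*_j|^2,\mu^2)$. If $p\to\infty$ and $\mathcal R_0\log^2(e+\|\beta^*\|_2^2/\mathcal R_0)=o(\sigma^2)$, then
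\[
\|\widehat F^{(\tau)}-f^*\|_n^2+\|\widehat\beta-\beta^*\|_2^2\le C\mathcal R_0\qquad\text{for all }\nu\in(0,1]
\]
with probability converging to one.
\end{corollary}

The second term on the left is the population risk. If $\|\beta^*\|_2/\sigma$ is bounded, the condition reduces to $\mathcal R_0=o(\sigma^2)$. We then obtain the rate $s\mu^2$ for $s$-sparse signals with any $s=o(n/\log p)$. If the ordered coefficients are $O(j^{-\gamma})$ with any $\gamma>1/2$, we obtain the rate $\mu^{2-1/\gamma}$. These are the rates that \cite{S} establishes for the orthogonal algorithm. That work allows correlated designs, but it needs a noise estimate and either $\gamma\ge1$ or a beta-min condition with $s=o((n/\log p)^{1/3})$.

\begin{corollary}[Noiseless rate]\label{cor:free}
There are numerical constants $c,\delta_0>0$ such that, if $\varepsilon=0$, $\beta^*$ is $s$-sparse and RIP$(s+m,\delta)$ holds with $\delta\le\delta_0$, then
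\[
\|\widehat F^{(m)}-f^*\|_n^2\le C_\delta\|f^*\|_n^2\Big(\frac{s}{s+\nu m}\Big)^{c/\delta}.
\]
\end{corollary}

The preprint version of \cite{LSK} proves such a bound with exponents up to about $1.19$. It conjectures that the convergence becomes nearly exponential as the smallest sparse eigenvalue tends to one. Corollary \ref{cor:free} confirms this when the largest sparse eigenvalue also tends to one.

\subsection{Optimality of the exponent}

The factor $\mathcal L$ cannot be removed by any stopping rule.

\begin{theorem}[No isometry constant is small enough]\label{thm:C}
Let $\nu\in(0,1]$ and $\delta\in(0,1/4]$. There is an exponent $a$, with $a\ge c_\nu\delta$ for $\nu<1$ and $a\ge c\delta/\log(1/\delta)$ for $\nu=1$, such that for every $R\ge1$ there is an $s\in\mathbb N$ with the following property. If $p\ge n^2$ and $\log p=o(n)$, then for large $n$ there are a design satisfying RIP$(\lfloor c\delta^2n/\log p\rfloor,\delta)$ and an $s$-sparse $\beta^*$ with $\|f^*\|_n^2\le Rs\mu^2$ for which
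\[
\inf_{m\ge0}\|\widehat F^{(m)}-f^*\|_n^2\ge c\delta^2R^{a}\,s\mu^2
\]
with probability converging to one. Here $c>0$ is numerical and $c_\nu>0$ depends only on $\nu$.
\end{theorem}

For fixed $\nu<1$ and $R\to\infty$, Theorems \ref{thm:B} and \ref{thm:C} show that the worst-case risk of optimally stopped boosting is
\[
R^{\Theta(\delta)}\cdot\frac{\sigma^2s\log p}{n},
\]
and that the sequential rule \eqref{eq:tau} attains this order of the exponent.

\begin{remark}[Scope of the lower bounds]
Both lower bounds use deterministic designs. In Theorem \ref{thm:A}, the constants $c$ and $\rho$ are very small and $A$ is very large. In Theorem \ref{thm:C}, the design depends on $\nu$, and for $\nu=1$ the upper and lower exponents differ by a factor $\log(1/\delta)$.
\end{remark}

\subsection{Further notation}

For a symmetric matrix $Q$, we write $Q(h):=h^\top Qh$. Given a decomposition $Y=\X\beta+\xi$, by default the one in \eqref{eq:model}, we set
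\[
h^{(m)}:=\beta-\beta^{(m)},\qquad F_m:=\Gamma(h^{(m)}),\qquad z:=\X^\top\xi/n,\qquad d_m:=\nu g^{(m)}_{j_m}.
\]
Then $g^{(m)}=\Gamma h^{(m)}+z$, so the runs depend only on $(\Gamma,\beta,z)$. We call $g^{(m)}_j$ the \emph{correlation} of coordinate $j$. Expanding squares gives $r_m^2-r_{m+1}^2=\nu(2-\nu)\lambda_m^2$. In particular, $\lambda_m\to0$ for a fixed step size. Similarly,
\begin{equation}\label{eq:desc}
F_m-F_{m+1}=2d_m(g^{(m)}-z)_{j_m}-d_m^2\ge\nu\lambda_m^2/2\qquad\text{if }\|z\|_\infty\le\lambda_m/4 .
\end{equation}
The letters $c,C$ denote positive numerical constants whose values may change.

\section{Lower bound analysis}\label{sec:lower}

\subsection{An intuition for the failure of boosting}

Without noise, $F_m\le\lambda_m\|h^{(m)}\|_1$. For the Lasso with penalty $\lambda$, the $\ell^1$-error is of order $s\lambda$. We construct a design on which the $\ell^1$-error of boosting \emph{grows} as $\lambda_m$ decreases, while $F_m$ repeatedly comes within a constant factor of this bound.

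The Gram form is a sum of squares of linear forms with rapidly decreasing weights. Boosting removes these squares one after another, each in nearly the cheapest way in $\ell^1$. Many such cheap moves create a large error on new variables. When the original error is finally corrected, it is cheaper to compensate with one more block of variables than to undo these moves. The new error then takes the place of the old one.

\subsection{No stopping too late}

We first reduce the problem to a small design. Adding many irrelevant variables forces the algorithm to stop before $\lambda_m$ falls below
\[
\lambda_*:=\mu/20 .
\]

\begin{lemma}[Reduction to a small design]\label{lem:red}
Let $p\ge n^2$ and $\log p=o(n)$, and fix $\delta\in(0,1/4]$. Let $\Gamma_0$ be positive definite with unit diagonal and size $p_0\le n/2$. For large $n$, there is a design with $\Gamma=\operatorname{diag}(\Gamma_0,\Gamma_1)$, where $\Gamma_1$ satisfies RIP$(\lfloor c\delta^2n/\log p\rfloor,\delta)$, such that the following holds with probability converging to one. For every $\beta^*$ supported on the first $p_0$ coordinates, every run with step sizes in $(0,1]$ and every $m$, at least one of these statements is true:
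\begin{enumerate}
\item[(i)] $\|\widehat F^{(m)}-f^*\|_n^2\ge\sigma^2/16$.
\item[(ii)] The steps on the first $p_0$ coordinates before time $m$ form a run for $\Gamma_0$, and each is taken at a correlation of modulus at least $\lambda_*$. The risk $\|\widehat F^{(m)}-f^*\|_n^2$ is at least the final risk of this run.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:aux}. The next lemma is our tool for controlling the path uniformly in the step sizes. It is an $\ell^1$-version of the classical length argument of {\L}ojasiewicz for gradient methods.

\begin{lemma}[Length of the path]\label{lem:len}
Let $Q$ be positive semidefinite, zero outside $H\times H$, with diagonal entries at most one, and such that $Q(h)\le K\|Qh\|_\infty^2$ for all $h$. Suppose that a run with step sizes in $(0,1]$ satisfies
\[
\max_{j\in H}\big|g^{(m)}_j-(Qh^{(m)})_j\big|\le\lambda_m/4\qquad\text{for }m_0\le m<m_1 .
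\]
Then $\|h_H^{(m_1)}-h_H^{(m_0)}\|_1\le5\sqrt{KQ(h^{(m_0)})}$.
\end{lemma}

\begin{proof}
Steps outside $H$ do not change $Q(h)$. A step in $H$ lowers it by at least
\[
2d_m(Qh^{(m)})_{j_m}-d_m^2\ge|d_m|\lambda_m/2.
\]
Since $\sqrt{Q(h^{(m)})}\le\frac54\sqrt K\lambda_m$, it lowers $\sqrt{Q(h)}$ by at least $|d_m|/(5\sqrt K)$. Summing over the steps proves the claim.
\end{proof}

\subsection{Construction of the design}

Set $w:=2048$ and $P:=w+2$. Let $\zeta>0$ be a small numerical constant with $1/\zeta\in\mathbb N$. In this subsection and the next, the constants $C$ and those in $O(\cdot)$ do not depend on $\zeta$. Put
\[
k_i:=\zeta^{3i},\qquad i_t:=(t-1)P .
\]
The coordinates are partitioned into \emph{blocks}. Generation $0$ is the block $B_0=\{1,2\}$. Generation $t\in\{1,\dots,T\}$ consists of blocks $A_t,B_{t,1},\dots,B_{t,w},U_t$, each of size $2/k_{i_t}$. We denote the sums of the entries of $h$ over these blocks by $b_0,a_t,b_{t,r},u_t$, and we set $b_t:=\sum_rb_{t,r}$. Define the linear forms
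\begin{equation}\label{eq:forms}
L_{i_t+1}:=a_t-\frac{b_{t-1}+u_t}{8},\qquad
L_{i_t+1+r}:=b_{t,r}-\frac{a_t}{8}\quad(1\le r\le w),\qquad
L_{tP}:=b_{t-1}
\end{equation}
for $1\le t\le T$, and $L_{TP+1}:=b_T$. For a block $I$, let $V_I(h):=\sum_{j\in I}(h_j-\bar h_I)^2$, where $\bar h_I$ is the mean of $h$ over $I$. We define
\begin{equation}\label{eq:gram}
\Gamma_0(h):=\sum_ik_iL_i(h)^2+\sum_I\gamma_IV_I(h),
\end{equation}
where the $\gamma_I$ are chosen so that $\Gamma_0$ has unit diagonal.

Let $H_i$ be the union of $B_0$ and the supports of $L_1,\dots,L_i$. For a union of blocks $H\supset H_i$, let $Q_{i,H}$ be the part of \eqref{eq:gram} that involves only $L_1,\dots,L_i$ and the blocks $I\subset H$. We abbreviate $Q_i:=Q_{i,H_i}$.

\begin{lemma}[Properties of the design]\label{lem:design}
For small $\zeta$, the following statements hold.
\begin{enumerate}
\item[(i)] We have $\gamma_I\in[1/2,2]$, and the eigenvalues of $\Gamma_0$ lie in $[\zeta^{6P}/C,3]$ for every $T$.
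\item[(ii)] Let $i\ge i_t$, and let $H$ contain only blocks of generations at most $t$. Then $Q_{i,H}(h)\le K\|Q_{i,H}h\|_\infty^2$ with $K=C/k_i$. For $i=tP$, one can take $K=10/k_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of $L_i$ has size at most $C/k_{i-1}$, and each coordinate lies in at most $P$ supports. The first sum in \eqref{eq:gram} is therefore at most $C\zeta^3\|h\|_2^2\le\|h\|_2^2/2$. This gives $\gamma_I\in[1/2,2]$ and the upper bound in (i).

The map from block sums to values of the forms is a bijection. Indeed, each $b_t$ is one of the forms, and
\[
a_t=\frac8w\Big(b_t-\sum_rL_{i_t+1+r}\Big),\qquad b_{t,r}=L_{i_t+1+r}+\frac{a_t}8,\qquad u_t=8(a_t-L_{i_t+1})-b_{t-1}.
\]
Hence a block $I$ of generation $t\ge1$ satisfies
\[
|I|\bar h_I^2\le Ck_{i_t}\sum_{i_t<l\le i_t+2P}L_l(h)^2\le C\zeta^{-6P}\sum_{i_t<l\le i_t+2P}k_lL_l(h)^2 .
\]
Together with $b_0=L_P$ and $\|h\|_2^2=\sum_I(|I|\bar h_I^2+V_I(h))$, this proves (i).

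The same formulas give vectors $v_l$, constant on blocks, with $L_{l'}(v_l)=\mathbf 1\{l=l'\}$ and $\|v_l\|_1\le C$. They also give $\|v_{tP}\|_1\le2+72/w\le3$. Write $Q=Q_{i,H}$. For $l\le i$, we have $k_lL_l(h)=v_l^\top Qh$. Centering $Qh$ on a block $I\subset H$ yields $\gamma_I(h_j-\bar h_I)_{j\in I}$, so $\gamma_I^2V_I(h)\le|I|\,\|Qh\|_\infty^2$. Thus
\[
Q(h)\le\Big(\sum_{l\le i}\frac{\|v_l\|_1^2}{k_l}+2|H|\Big)\|Qh\|_\infty^2 .
\]
Since $|H|\le C/k_{i_t}$, the factor is at most $C/k_i$. For $i=tP$, it is at most $9/k_i+C/k_{i-1}\le10/k_i$.
\end{proof}

\subsection{Growth of the error}

Consider an infinite run for $\Gamma_0$ with $\beta^*=(1,1,0,\dots,0)$, step sizes in $(0,1]$ and $\lambda_m\to0$. We say that it is \emph{ready for generation $t$ with amplitude $x$} if no coordinate of a generation $\ge t$ has been selected so far and the current error $h$ satisfies
\[
b_{t-1}=x>0,\qquad Q_{i_t}(h)\le k_{i_t+1}x^2 .
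\]
At time $0$, the run is ready for generation $1$ with amplitude $2$.

\begin{proposition}[Each generation triples the error]\label{prp:gen}
Let $\zeta$ be small enough. Suppose that at time $m_t$ the run is ready for generation $t<T$ with amplitude $x$, and that $\|z\|_\infty\le\zeta^2k_{tP}x/100$. Let $m_{t+1}$ be the first $m\ge m_t$ with $\lambda_m\le\zeta^2k_{tP}x$. Then at time $m_{t+1}$ the run is ready for generation $t+1$ with an amplitude in $[3x,61x]$.
\end{proposition}

\begin{proof}
For $i_t<i\le tP$, put $\ell_i:=\zeta^2k_ix$. Stage $i$ ends at the first $m\ge m_t$ with $\lambda_m\le\ell_i$. It begins at the end of stage $i-1$, or at $m_t$ if $i=i_t+1$. We show by induction that at the beginning of stage $i$:
\begin{enumerate}
\item[(a)] only coordinates in $H_{i-1}$ have been selected;
\item[(b)] $Q_{i-1}(h)\le k_ix^2$;
\item[(c)] $b_{t-1}$ and the block sums of generation $t$ are $O(x)$.
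\end{enumerate}
This is true for the first stage. As there are only $P$ stages, all constants stay bounded.

\textbf{Step 1: Any stage.} At the beginning of stage $i$, we have $Q_i(h)=Q_{i-1}(h)+k_iL_i(h)^2\le Ck_ix^2$. Hence, with $K$ from Lemma \ref{lem:design} (ii), $5\sqrt{KQ_i(h)}\le C_1x$ for a constant $C_1$. We claim that up to the end of the stage, only coordinates in $H_i$ are selected and $h$ stays within $\ell^1$-distance $C_1x$ of its value at the beginning.

Suppose this holds up to time $m$. The forms $L_l$ with $l>i$ involve only $b_{t-1}$ and generations $\ge t$, so their values are $O(x)$. Also, $h^{(m)}$ vanishes outside $H_i$. Therefore
\begin{equation}\label{eq:near}
\|g^{(m)}-Q_ih^{(m)}\|_\infty\le Ck_{i+1}x+\|z\|_\infty\le C\zeta\ell_i+\ell_i/100\le\ell_i/50 .
\end{equation}
If the stage has not ended, then $\lambda_m>\ell_i$. Since $Q_ih^{(m)}$ vanishes outside $H_i$, we get $j_m\in H_i$. Lemma \ref{lem:len} for $Q_i$ now gives the claim at time $m+1$.

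In particular, \eqref{eq:near} holds at the end of the stage. At that time $\|Q_ih\|_\infty\le2\ell_i$, so
\begin{equation}\label{eq:end}
Q_i(h)\le C\ell_i^2/k_i=C\zeta k_{i+1}x^2\le k_{i+1}x^2,\qquad\text{and hence}\qquad|L_i(h)|\le\zeta x .
\end{equation}
This completes the induction.

\textbf{Step 2: Stages $i<tP$.} Let $J$ be the block on which $L_i$ has coefficient one, that is, $A_t$ or $B_{t,r}$. No earlier form involves $J$, so the mean of $Q_ih$ over $J$ equals $k_iL_i(h)$. By \eqref{eq:near}, $|k_iL_i(h^{(m)})|\le1.02\lambda_m$ during the stage.

Put $H:=H_i\setminus J$ and $Q:=Q_{i-1,H}$. On $H$, the coefficients of $L_i$ have modulus at most $1/8$. Thus
\[
\max_{j\in H}\big|g^{(m)}_j-(Qh^{(m)})_j\big|\le1.02\lambda_m/8+\lambda_m/50\le\lambda_m/4 .
\]
By (a), (b) and Lemma \ref{lem:len}, the vector $h_H$ moves by at most $5\sqrt{Ck_i/k_{i-1}}\,x\le\zeta x$ in $\ell^1$ during the stage. The sum over $J$ at the end of the stage is then determined by \eqref{eq:end}. Going through the forms \eqref{eq:forms} in order, we find that at the beginning of stage $tP$,
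\[
b_{t-1}=x+O(\zeta x),\quad u_t=O(\zeta x),\quad a_t=\frac x8+O(\zeta x),\quad b_{t,r}=\frac x{64}+O(\zeta x).
\]
In particular, $b_t=32x+O(\zeta x)$.

\textbf{Step 3: Stage $i=tP$.} At its beginning, $Q_i(h)\le k_ix^2+k_ib_{t-1}^2\le3k_ix^2$. By Lemma \ref{lem:len} with $K=10/k_i$, the error moves by at most $5\sqrt{30}\,x<28x$ in $\ell^1$. Hence $b_t\in[3x,61x]$ at time $m_{t+1}$. Step 1 and \eqref{eq:end} give the other two requirements.
\end{proof}

\subsection{The lower bound for the risk}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $\zeta$ as above, with $61\zeta^{3P}\le\zeta^{9P/4}$. From now on, constants may depend on $\zeta$. Let $T$ be the least integer with $k_{i_T}\le n^{-3/4}$. Then $\Gamma_0$ has size $p_0\le Cn^{3/4}$. We take the design of Lemma \ref{lem:red} with $\delta=1/4$. Its sparse eigenvalues are as claimed by Lemma \ref{lem:design} (i).

With probability converging to one, $\max_{j\le p_0}|z_j|\le2\sqrt{\log(n)/n}$. For large $A$, this is at most $\zeta^{3P+2}\lambda_*/100$. We work on this event and on that of Lemma \ref{lem:red}.

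In case (i) of the lemma, there is nothing to prove. In case (ii), let $m'$ be the length of the run for $\Gamma_0$. We extend this run indefinitely with step size one and use our notation for the extended run.

Set $m_1:=0$ and $x_1:=2$, and write $y_t:=k_{i_t}x_t$. As long as $y_t>\lambda_*$ and $t<T$, Proposition \ref{prp:gen} provides a time $m_{t+1}$ and an amplitude $x_{t+1}\in[3x_t,61x_t]$. Consequently,
\[
k_{i_t}\le y_t\le2k_{i_t}^{3/4}.
\]
For large $n$, there is therefore a first $t$ with $y_t\le\lambda_*$, and $2\le t\le T$. For this $t$, we have $y_t\ge\zeta^{3P}\lambda_*$. Moreover, $\lambda_{m_t}\le\zeta^2k_{i_t}x_{t-1}<\lambda_*$, so $m'\le m_t$.

By \eqref{eq:desc}, $F_m$ is nonincreasing up to time $m_t$. Keeping only the term $L_{tP}=b_{t-1}$ in \eqref{eq:gram}, we obtain
\[
F_{m'}\ge F_{m_t}\ge k_{tP}x_t^2=\zeta^{3P}y_tx_t\ge\zeta^{6P}\lambda_*3^{t-1}.
\]
Define $\rho:=\log(3)/(6P\log(1/\zeta))$. Then $3^{t-1}=k_{i_t}^{-2\rho}\ge\lambda_*^{-2\rho}$, and hence $F_{m'}\ge c\lambda_*^{1-2\rho}$.
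\end{proof}

\section{Upper bound analysis}\label{sec:upper}

In this section, $\nu$ is constant along the run and $Y=\X\beta+\xi$ is any decomposition. Let
\[
J_m:=\operatorname{supp}\beta\cup\{j_0,\dots,j_{m-1}\},\qquad \tau(\ell):=\inf\{m:\lambda_m\le\ell\}.
\]
Assume RIP$(k,\delta)$. If $|J_m|\le k$, then $F_m\le\sqrt{|J_m|}\,\|h^{(m)}\|_2\|\Gamma h^{(m)}\|_\infty$ and $\|h^{(m)}\|_2^2\le\frac43F_m$. Hence
\begin{equation}\label{eq:FJ}
F_m\le\tfrac43|J_m|(\lambda_m+\|z\|_\infty)^2 .
\end{equation}
The task is thus to control $|J_m|$.

\subsection{Bounds for the number of selected variables}

\begin{lemma}[New variables per halving of the correlation]\label{lem:phase}
Assume RIP$(k,\delta)$, and let $\ell>0$ with $\ell\ge4\|z\|_\infty$. Let $m_0:=\tau(2\ell)\le m_1\le\tau(\ell)$ and $|J_{m_1}|\le k$. Then
\[
|J_{m_1}\setminus J_{m_0}|\le300\,\delta F_{m_0}/\ell^2 .
\]
\end{lemma}

\begin{proof}
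We restrict all vectors to $J:=J_{m_1}$ and write $E:=\Gamma_J-I$ and $F:=F_{m_0}$. Let $M:=\lceil1/(\delta\nu)\rceil$ and $\ell_i:=2^{1-i/M}\ell$, so that $\ell_{i-1}\le(1+\delta\nu)\ell_i$. We split $[m_0,m_1)$ into the windows $[\tau(\ell_{i-1}),\tau(\ell_i))\cap[m_0,m_1)$, $1\le i\le M$. Let $D^i$ be the increment of $\beta^{(m)}$ over window $i$, and let $S^i$ be the sum of $\nu\lambda_m^2$ over it. By \eqref{eq:desc}, $\sum_iS^i\le2F$.

\textbf{Step 1: Variables with small correlation at the start of a window.} Fix a nonempty window and drop the superscript $i$. Let $g$ be the correlation vector at its start, so that $\|g\|_\infty\le(1+\delta\nu)\ell_i$. Computing the decrease of $r_m^2$ in two ways gives
\begin{equation}\label{eq:energy}
(2-\nu)S=2g^\top D-\Gamma(D).
\end{equation}
Let $S_j$ be the part of $S$ due to steps on coordinate $j$. Since $\lambda_m>\ell_i$ in the window, $\ell_i|D_j|\le S_j$. Thus $g^\top D\le(1+\delta\nu)S$, and \eqref{eq:energy} yields $\Gamma(D)\le(1+2\delta)\nu S$. In particular,
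\begin{equation}\label{eq:D}
\|D\|_2^2\le2\nu S .
\end{equation}

If $j$ is selected in the window, then $S_j\ge\nu\ell_i^2$ and
\[
2\ell_i|D_j|-D_j^2\le(2-\nu)S_j .
\]
Indeed, the left side is at most $(2-\nu)\ell_i|D_j|$ if $|D_j|\ge\nu\ell_i$, and at most $(2-\nu)\nu\ell_i^2$ otherwise. Every selected $j$ therefore satisfies
\[
2g_jD_j-D_j^2\le(2-\nu)S_j+2\delta\nu S_j .
\]
If, in addition, $|g_j|\le\ell/2$, we have the better bound
\[
2g_jD_j-D_j^2\le\tfrac12\big(2\ell_i|D_j|-D_j^2\big)\le(2-\nu)S_j-\nu\ell^2/2 .
\]
Let $N$ be the number of selected $j$ with $|g_j|\le\ell/2$. Summing over $j$ and using \eqref{eq:energy} and \eqref{eq:D}, we get
\[
N\nu\ell^2/2\le2\delta\nu S+|D^\top ED|\le4\delta\nu S .
\]
Over all windows, there are at most $16\delta F/\ell^2$ such variables.

\textbf{Step 2: The remaining variables.} Take any other $j\in J_{m_1}\setminus J_{m_0}$. At the start of the window in which it is first selected, $h_j=0$ and $|g_j|>\ell/2$. Hence $|(Eh)_j|>\ell/4$ at that time. It follows that $u_j>\ell/4$, where $u:=|Eh^{(m_0)}|+\sum_i|ED^i|$ with entrywise absolute values. By \eqref{eq:D} and the Cauchy--Schwarz inequality,
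\[
\|u\|_2\le\delta\Big(\|h^{(m_0)}\|_2+\sum_i\|D^i\|_2\Big)\le\delta\big(\sqrt{4F/3}+\sqrt{4M\nu F}\big).
\]
Since $M\nu\le2/\delta$, this gives $\|u\|_2^2\le17\delta F$. There are thus at most $272\delta F/\ell^2$ such variables.
\end{proof}

\begin{proposition}[Growth of the selected set]\label{prp:supp}
Let $\ell>0$ with $\ell\ge4\|z\|_\infty$, and let $s\ge\max(1,\|\beta\|_0)$ be a real number. Put
\[
x:=\frac{F_0}{s\ell^2},\qquad \bar k:=s(e+x)^{C_0\delta},\qquad C_0:=5000 .
\]
If RIP$(k,\delta)$ holds with $k>\bar k$, then $|J_{\tau(\ell)}|\le\bar k$ and $\tau(\ell)\le C\nu^{-1}\bar k\log(e+x)$.
\end{proposition}

\begin{proof}
Stop the run at $\tau(\ell)$ or when $|J_m|$ reaches $k$, whichever comes first. Split it into the phases $[\tau(2\ell'),\tau(\ell'))$ with $\ell'\in\{\ell,2\ell,4\ell,\dots\}$. At the start $m_0$ of a nonempty phase, \eqref{eq:desc} and \eqref{eq:FJ} give
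\[
F_{m_0}\le\min\big(F_0,\,7|J_{m_0}|\ell'^2\big).
\]
By Lemma \ref{lem:phase}, the phases with $\ell'^2\ge F_0/s$ add at most $400\delta s$ variables in total. There are at most $1+\frac12\log_2(e+x)$ other phases, and each multiplies $|J_m|$ by at most $1+2100\delta$. Hence $|J_m|\le\bar k<k$ throughout, so the run was stopped at $\tau(\ell)$.

By \eqref{eq:desc}, a phase has at most $2F_{m_0}/(\nu\ell'^2)$ steps. Summing over the phases in the same way gives the second claim.
\end{proof}

\subsection{The oracle inequality and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:B}]
With the stated probability, $\|\X^\top\varepsilon/n\|_\infty\le2\mu$ and $\|\varepsilon\|_n\in[0.9\sigma,1.1\sigma]$. Let $\beta$ attain the minimum in the theorem. Then $\X\beta$ is an orthogonal projection of $f^*$, so $F_0\le\|f^*\|_n^2$. Moreover, $|\langle X^{(j)},f^*-\X\beta\rangle_n|\le\mu$ for all $j$, since otherwise changing $\beta_j$ would lower the objective.

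For $\xi:=Y-\X\beta$, we thus have $\|z\|_\infty\le3\mu$. Since $\mathcal R\le k\mu^2\le c_0\sigma^2$, we also have $\|\xi\|_n\in[0.8\sigma,2\sigma]$ for small $c_0$.

Apply Proposition \ref{prp:supp} with $\ell=12\mu$ and $s=\mathcal R/\mu^2$, so that $\bar k\le\mathcal L\mathcal R/\mu^2<k$. For $m\le\tau(\ell)$,
\[
r_m^2\ge\|\xi\|_n^2-6\mu\sqrt k\,\|h^{(m)}\|_2+\tfrac34\|h^{(m)}\|_2^2\ge\|\xi\|_n^2-12k\mu^2\ge\sigma^2/4 .
\]
Hence $\kappa r_{\tau(\ell)}\ge\ell$, which implies $\tau\le\tau(\ell)$. This proves the second and third bounds.

Finally, $\lambda_\tau\le\kappa(2\sigma+\sqrt{F_\tau})$, so \eqref{eq:FJ} gives
\[
\sqrt{F_\tau}\le\sqrt{4\bar k/3}\,\big(51\mu+\kappa\sqrt{F_\tau}\big).
\]
For small $c_0$, we have $\kappa\sqrt{4\bar k/3}\le1/2$, and thus $F_\tau\le C\bar k\mu^2$. The risk is at most $2F_\tau+2\mathcal R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $\beta^0$ keep the entries of $\beta^*$ of modulus at least $\mu$, and let $k:=\lceil5\mathcal R_0/\mu^2\rceil$. We use the standard concentration bound for subgaussian sample covariance matrices \cite[Theorem 4.6.1]{V} and a union bound. With probability converging to one, the sparse eigenvalues of order $k$ lie within $\delta:=C'\sqrt{\mathcal R_0}/\sigma$ of one, both before and after normalization. Here $C'$ depends on the subgaussian parameter. Likewise, $\|\X(\beta^*-\beta^0)\|_n^2\le2\|\beta^*-\beta^0\|_2^2$ and $\|f^*\|_n^2\le2\|\beta^*\|_2^2$.

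Conditionally on $\X$, Theorem \ref{thm:B} applies with $\mathcal R=2\mathcal R_0$ and $\mathcal L\to1$. This bounds the empirical risk. Since $\widehat\beta-\beta^0$ is $k$-sparse, we also get
\[
\|\widehat\beta-\beta^0\|_2^2\le2\|\X(\widehat\beta-\beta^0)\|_n^2\le C\mathcal R_0 ,
\]
and $\|\beta^0-\beta^*\|_2^2\le\mathcal R_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Discard the columns outside $J_m$ and continue the run on the others. The remaining design satisfies RIP of every order. Let $\delta_0:=1/(2C_0)$. For $x\ge1$ and $\ell^2=F_0/(sx)$, Proposition \ref{prp:supp} and \eqref{eq:FJ} give
\[
\tau(\ell)\le C_\delta\nu^{-1}sx^{2C_0\delta},\qquad F_{\tau(\ell)}\le CF_0x^{-1/2}.
\]
If $\nu m\ge C_\delta s$, take $x=(\nu m/(C_\delta s))^{1/(2C_0\delta)}$. Otherwise, use $F_m\le F_0$.
\end{proof}

\section{Lower bounds for nearly orthogonal designs}\label{sec:sharp}

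Lemma \ref{lem:phase} allows the selected set to grow by a fraction of order $\delta$ whenever $\lambda_m$ is halved. We now show that this growth can persist. Fix $\nu\in(0,1]$ and $\delta\in(0,1/4]$, and put
\begin{equation}\label{eq:par}
\theta:=\delta/6,\qquad\Delta:=\nu\theta,\qquad q:=1-\nu(1-\theta),\qquad D:=\lceil100/\Delta\rceil .
\end{equation}

\begin{proposition}[Persistent selection of wrong variables]\label{prp:sharp}
Let $K\in\mathbb N_0$ and $\Lambda:=((1-q)q^{4D})^K$. There are a matrix $\Gamma_0$ with unit diagonal and $\|\Gamma_0-I\|_{\rm op}\le\delta$, an integer $s$, and an $s$-sparse $\beta^*$ with $F_0\le2s$, such that the following holds for $z=0$. Within a bounded number of steps, every run reaches a time $m^*$ with
\[
\lambda_{m^*}<\Lambda/2,\qquad F_{m^*}\ge q^22^Ks\Lambda^2/11 .
\]
\end{proposition}

The proof is in Appendix \ref{app:main}. The variables form groups through which the algorithm sweeps repeatedly. A complete sweep has no effect on other groups. A partial sweep, however, raises the correlation of some unused variables enough to have them selected. This is compatible with a small operator norm because triangular truncation increases the norm of the discrete Hilbert transform by a logarithmic factor. The same fact underlies Menshov's classical example of a divergent orthogonal series, see Kashin and Saakyan \cite{KaS}.

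\begin{proof}[Proof of Theorem \ref{thm:C}]
Define $a$ by $((1-q)q^{4D})^{-2a}=2$. Since $1-q\ge\nu/2$ and $q\ge\max(1-\nu,\theta)$, it satisfies the stated bounds. Take the largest $K$ with $\Lambda^{-2}\le R$, so that $2^K\ge R^a/2$.

Take $\Gamma_0$ and $\beta^*$ from Proposition \ref{prp:sharp}, multiply $\beta^*$ by $\lambda_*/\Lambda$, and use the design of Lemma \ref{lem:red}. Then $\|f^*\|_n^2\le2s\lambda_*^2/\Lambda^2\le Rs\mu^2$.

The size $p_0$ of $\Gamma_0$ does not depend on $n$, so $\max_{j\le p_0}|z_j|/\lambda_*\to0$ in probability. There are finitely many noiseless runs up to $m^*$, and along them every nonmaximal correlation is separated from the maximal one by a fixed multiple of $\lambda_*$. With probability converging to one, every noisy run for $\Gamma_0$ therefore selects the same variables as some noiseless run up to $m^*$. The two error vectors then differ by $o_{\mathbb P}(\lambda_*)$.

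In particular, $\lambda_{m^*}<\lambda_*$ for the noisy run. In case (ii) of Lemma \ref{lem:red}, the run for $\Gamma_0$ thus has length at most $m^*$. As the noiseless risk is nonincreasing, the final risk of this run is at least
\[
cq^22^Ks\lambda_*^2\ge c\delta^2R^as\mu^2 .
\]
In case (i), the claim holds for large $n$ because $\mu/\sigma\to0$.
\end{proof}

\appendix

\section{Proofs for the main results}\label{app:main}

\begin{proof}[Proof of Proposition \ref{prp:sharp} (Persistent selection of wrong variables)]
Recall \eqref{eq:par}, and fix $T$ with $\max(q,1-q/2)^T<\Lambda/2$. We use three more parameters, chosen in this order: a large integer $L$, a small $\eta>0$ and a large integer $N$. The symbol $o(1)$ denotes quantities that this choice makes arbitrarily small.

The coordinates form \emph{groups}, indexed by the vertices of a rooted tree of depth $T$. Every vertex of depth less than $T$ has $T$ children, numbered $0,\dots,T-1$. A group of depth $t$ has coordinates $1,\dots,N_t$, where $N_T:=N$ and $N_t:=DN_{t+1}+2L$. Its \emph{profile} is
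\[
v:=(\xi_t,1,\dots,1),\qquad \xi_t:=(1+\eta)^{-2t-1}.
\]
The diagonal block of $\Gamma_0$ for a group is $I-W$, where $W$ depends only on the depth. Only parents and children are coupled. We define these matrices by backward induction on the depth, alternating Steps 1 and 2.

\textbf{Step 1: Weights within a group.} Consider depth $t$ and write $M:=N_t$. Suppose we are given numbers $\chi_1,\dots,\chi_M$ with $|\chi_k|\le0.06\Delta$ and $\chi_1=\chi_M=0$. At depth $T$, we take $\chi=0$. We construct a symmetric matrix $W$ with nonnegative entries and zero diagonal such that
\begin{equation}\label{eq:bal}
q\,\inn_k+\out_k=\theta v_k+(1-\theta)\chi_k,\qquad
\inn_k:=\sum_{l<k}W_{kl}v_l,\quad\out_k:=\sum_{l>k}W_{kl}v_l .
\end{equation}

The matrix $W$ is the sum of three parts: a weight $w_k$ between $k$ and $k+1$, a weight $u/(M-2)$ between $1$ and each of $2,\dots,M-1$, and a weight $u'/(M-2)$ between $M$ and each of $2,\dots,M-1$. With $\bar w:=\theta/(1+q)\in[\theta/2,\theta]$, set $w_1:=\bar w/\xi_t$, $u:=\theta\xi_t-w_1$ and
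\[
w_k:=\bar w+\sum_{l=2}^k(-q)^{k-l}\Big((1-\theta)\chi_l-\frac{q\xi_tu+u'}{M-2}\Big),\qquad 2\le k<M .
\]
Then \eqref{eq:bal} holds for $k<M$. For $k=M$, it reads $u'=\theta/q-w_{M-1}$. The right side is affine in $u'$ with slope $O(1/N)$, so there is a bounded solution.

Since $1-q=\nu(1-\theta)$, we have $|w_k-\bar w|\le0.06\theta+o(1)$. It follows that $u,u'>0$ and
\begin{equation}\label{eq:W}
\|W\|_{\rm op}\le3\theta,\qquad w_kv_k\ge0.4\theta,\qquad\inn_k\in[0.4\theta,2\theta]\ \ (2\le k<M),\qquad\inn_M=\theta/q\le1 .
\end{equation}

\textbf{Step 2: Coupling of a child to its parent.} Let $\mathsf H_i:=\sum_{l=1}^i1/l$. Define $\varphi:\mathbb Z\to[0,1]$ by
\[
\varphi(-i):=\varphi(1+i):=\max(0,1-\mathsf H_i/\mathsf H_L),\qquad i\ge0 .
\]
Its increments $\nabla\varphi(k):=\varphi(k)-\varphi(k-1)$ satisfy $\nabla\varphi(1+k)=-1/(k\mathsf H_L)$ for $1\le|k|\le L$ and vanish otherwise. By the classical bound $|\sum_{k\le L}\sin(kx)/k|\le2$, convolution with $\nabla\varphi$ has norm at most $4/\mathsf H_L$ on $\ell^2(\mathbb Z)$.

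Let the child have size $M$. For $2\le j\le M$, with $\inn_j$ referring to the child, put
\[
i_j:=L+D\min(j,M-1),\qquad\omega_j:=(1+\eta)(1-\nu\,\inn_j).
\]
By \eqref{eq:W}, $0\le\omega_j\le1-0.4\Delta+o(1)$, and $\omega_j\ge3/4$ for $j<M$. Define $\psi_1:=0$ and
\[
\psi_j(i):=\alpha_j\varphi(i-i_j)-\frac1{M-1}\sum_{l=2}^M\alpha_l\varphi(i-i_l),\qquad2\le j\le M,
\]
where the $\alpha_j$ are chosen so that $\psi_j(i_j)=\omega_j$. The subtracted mean is $O(L/N)\|\alpha\|_\infty$. This linear system therefore has a solution with $\alpha_j=\omega_j+O(L/N)$, and
\begin{equation}\label{eq:psi}
\sum_j\psi_j=0,\qquad-o(1)\le\psi_j\le\omega_j+o(1)\le1-0.4\Delta+o(1).
\end{equation}
For coordinate $j$ of the child and coordinate $k$ of the parent, we set
\[
(\Gamma_0)_{jk}:=\nabla\psi_j(k)/\nu .
\]
This block has zero row sums and zero column sums. Its first row, first column and last column vanish. Centering over $j$ is an orthogonal projection, and no value $i_j$ occurs more than twice. Hence the block has norm at most $4\sqrt2/(\nu\mathsf H_L)$. The number of groups does not depend on $L$, so $\|\Gamma_0-I\|_{\rm op}\le3\theta+o(1)\le\delta$.

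On each side of $1$, the function $|\nabla\varphi|$ is monotone with sum one and maximum $1/\mathsf H_L$. Thus $\sum_j|\nabla\varphi(k-i_j)|\le2/D+3/\mathsf H_L$, and
\begin{equation}\label{eq:back}
(1+\eta)\sum_j|\nabla\psi_j(k)|\le6/D\le0.06\Delta\qquad\text{for all }k .
\end{equation}
We may therefore apply Step 1 to the parent with
\[
\chi_k:=(1+\eta)\sum_{j:\,i_j<k}\nabla\psi_j(k).
\]
This completes the definition of $\Gamma_0$.

\textbf{Step 3: The signal and the schedule.} A group \emph{rests at level $\lambda$} if its error is $h=\lambda v/(1-\theta)$. Its \emph{start value} is then $\xi_t\lambda$. The group reached from the root through the children $r_1,\dots,r_t$ has the \emph{initial level}
\[
\big((1+\eta)(1-q)\big)^tq^{r_1+\dots+r_t}.
\]
We choose $\beta^*=h^{(0)}$ so that the root rests at level $1$. In every other group, the first coordinate has the value that it would have at rest at the initial level, and all other coordinates are zero. We call such a group \emph{unborn}. For large $N$, we have $N_0\le s\le2N_0$ and $F_0\le2s$.

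A \emph{sweep} of a group resting at level $\lambda$ is the following schedule.
\begin{itemize}
\item Its coordinates $k=1,2,\dots$ are selected in order, at correlation $\lambda v_k$.
\item If $r$ sweeps of this group have already taken place, the coordinates $j=2,3,\dots$ of child $r$ are also selected in order. Coordinate $j$ is selected between the steps on $k=i_j$ and $k=i_j+1$, at correlation $-(1+\eta)\lambda$.
\end{itemize}
Afterwards, the group rests at level $q\lambda$. The child has $h_j=(1+\eta)\nu\lambda v_j$, so it rests at its initial level $(1+\eta)(1-q)\lambda$. Both new start values are smaller than the old one.

We prove the following claim in Steps 4 and 5. \emph{Suppose that all groups are resting or unborn. Then the maximal absolute correlation is the largest start value, and it is attained only by first coordinates of resting groups. If it is at least $\Lambda/2$ and one of these coordinates is selected, the algorithm performs the entire sweep of that group.} By the choice of $T$, the child needed for such a sweep exists.

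\textbf{Step 4: The scheduled correlations are correct.} Let $G$ be a resting group with the largest start value $\xi_t\lambda$, and follow its schedule. A resting or unborn group contributes nothing to the correlations of other groups, because of the zero row and column sums. After $i$ steps in $G$, this group contributes $-\lambda\psi_j(i)$ to coordinate $j$ of each of its children.

When coordinate $k$ of $G$ is due, its correlation is
\[
\frac{\lambda}{1-\theta}\big(v_k-q\,\inn_k-\out_k\big)+\lambda\chi_k=\lambda v_k
\]
by \eqref{eq:bal}. When coordinate $j$ of the new child is due, its correlation is
\[
-\lambda\omega_j-(1+\eta)\nu\lambda\,\inn_j=-(1+\eta)\lambda .
\]

\textbf{Step 5: All other correlations are strictly smaller.} We call the contribution of a coordinate's own group \emph{internal}. The remaining, \emph{external}, contributions are as follows.
\begin{itemize}
\item On $G$ and on its parent, they have modulus at most $0.06\Delta\lambda$, by \eqref{eq:back}.
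\item On the children of $G$, they equal $-\lambda\psi_j(i)$.
\item On the children of the new child, they equal $(1+\eta)\lambda\psi_j(i')$ for some $i'$.
\end{itemize}
They vanish on all other groups and on all first coordinates. The scheduled correlation has modulus $\xi_t\lambda=(1-o(1))\lambda$ in the first step and at least $\lambda$ afterwards. There are five cases.

\emph{(a) First coordinates.} In a resting group, the correlation is the start value, which is at most $\xi_t\lambda<\lambda$. In $G$, it lies in $[0,q\xi_t\lambda]$ after the first step. Now take a group of depth $t'+1$ that is unborn or is being created, and let $\lambda'$ be the level of the sweep that creates it. Start values decrease over time, so $\xi_{t'}\lambda'\le\xi_t\lambda$. The correlation lies between $0$ and
\[
h_1=(1+\eta)\nu\xi_{t'+1}\lambda'<\xi_{t'}\lambda'\le\xi_t\lambda .
\]
In the remaining cases, we consider only coordinates other than the first.

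\emph{(b) Coordinates of $G$.} The internal part of coordinate $k$ is nonnegative at rest, by \eqref{eq:W}. No step on another coordinate of $G$ lowers it, and it equals $\lambda(1-\chi_k)$ when $k$ is due. The step on $k-1$ raises it by at least $0.4\Delta\lambda$. Before that step, it thus lies in $[0,(1-0.34\Delta)\lambda]$, and $|g_k|\le(1-0.28\Delta)\lambda$.

After the step on $k$, the internal part lies in $[-0.06\Delta\lambda,q\lambda]$. Since $q\le1-\Delta$, the same bound on $|g_k|$ holds.

It remains to consider the case where $k-1$ has been selected but a coordinate $j$ of the child with $i_j=k-1$ is due. As $\nabla\varphi(1)=0$, we have $\nabla\psi_j(k)=O(L/N)$. Hence $|g_k|=\lambda(1+O(L/N))<(1+\eta)\lambda$.

\emph{(c) Other resting groups.} Their levels are at most $(1+o(1))\lambda$. As in (b), their internal parts lie in $[0,(1-0.34\Delta+o(1))\lambda]$. By \eqref{eq:psi} and \eqref{eq:back}, their external parts lie in $[-(1-0.4\Delta+o(1))\lambda,\,0.06\Delta\lambda]$. Thus $|g_j|\le(1-\Delta/4)\lambda$.

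\emph{(d) The new child.} Let $M$ be its size. As long as $j$ has not been selected, $g_j\le o(1)\lambda$, so it suffices to bound $-g_j$. If $j\ge3$ and $j-1$ has not been selected, then
\[
-g_j\le\lambda(\omega_j+o(1))+(1+\eta)\nu\lambda(\inn_j-0.4\theta)=(1-0.4\Delta+o(1))\lambda .
\]
Now suppose that $j$ is the next coordinate of the child but is not yet due. Then $i<i_j$, and $j<M$ because $i_M=i_{M-1}$. Therefore
\[
-g_j=(1+\eta)\lambda-\lambda\big(\psi_j(i_j)-\psi_j(i)\big)\le\Big(1+\eta-\frac1{2\mathsf H_L}\Big)\lambda<\xi_t\lambda,
\]
since $\eta$ is chosen after $L$. After its selection, $j$ has an internal part in $[0,(1+\eta)\nu(1-0.4\theta)\lambda]$. With \eqref{eq:psi}, this gives $|g_j|\le(1-\Delta/4)\lambda$.

\emph{(e) Other unborn groups.} The internal part is $o(1)\lambda$ for $j\ge3$. For $j=2$, it is $-(1+\eta)\nu\lambda'\,\inn_2\in[-3\theta\lambda,0]$, with $\lambda'$ as in (a). By \eqref{eq:psi}, we get $|g_j|\le(1-\Delta/4)\lambda$, except possibly for $j=2$ in a later child of $G$. In that case $\lambda'\le q\lambda$, so
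\[
|g_2|\le\lambda\big(\omega_2+\nu q\,\inn_2+o(1)\big)\le\lambda\big(1-0.4\Delta(1-q)+o(1)\big)<\xi_t\lambda .
\]

Before the first step of a sweep, there are no external contributions. The bounds on the internal parts then give the first assertion of the claim, whatever the size of the largest start value. The claim follows.

\textbf{Step 6: Counting.} By the claim, every run consists of complete sweeps up to the first time $m^*$ between sweeps at which all start values are below $\Lambda/2$. Each group sweeps at most $T$ times before $m^*$, and $\lambda_{m^*}<\Lambda/2$.

Consider the $(4D)^K$ groups of depth $K$ with $r_1,\dots,r_K<4D$. They exist because $T>4DK$. Their initial levels are at least $\Lambda$, so their initial start values are at least $\Lambda/2$. They are therefore resting at time $m^*$, with start values of at least $q\Lambda/2$. In particular, all their coordinates satisfy $h_j\ge q\Lambda/2$.

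Since $N_t\le2DN_{t+1}$, these groups contain at least $2^KN_0\ge2^Ks/2$ coordinates. Thus
\[
F_{m^*}\ge\tfrac34\|h^{(m^*)}\|_2^2\ge\tfrac3{32}\,q^22^Ks\Lambda^2 . \qedhere
\]
\end{proof}

\section{Proofs for auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:red} (Reduction to a small design)]
Let $V\subset\mathbb R^n$ be a subspace of dimension $\lfloor n/2\rfloor$, and realize $\Gamma_0$ by $p_0$ columns in $V^\perp$. For $j>p_0$, take $X^{(j)}:=\sqrt n\,G_j/\|G_j\|_2$, where the $G_j$ are independent standard Gaussian vectors in $V$. With probability converging to one, these columns satisfy the stated RIP, see \cite[Theorem 4.6.1]{V}, and $\max_j\|G_j\|_2\le2\sqrt n$.

We also need a standard bound on the inradius of their symmetric convex hull, which goes back to Gluskin. For a fixed unit vector $v\in V$ and large $p$, we have $\mathbb P(|G_j^\top v|\ge\frac12\sqrt{\log p})\ge p^{-1/4}$. The probability that this event fails for all $j$ is thus at most $\exp(-p^{3/4}/2)\le\exp(-n^{3/2}/2)$. We take a union bound over a $1/n$-net of the unit sphere of $V$ with at most $(3n)^n$ points. With probability converging to one,
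\begin{equation}\label{eq:ball}
\max_{j>p_0}|\langle X^{(j)},v\rangle_n|\ge\frac15\sqrt{\frac{\log p}{n}}\,\|v\|_n\qquad\text{for all }v\in V .
\end{equation}
We fix a design with these properties.

With probability converging to one, the projection $\varepsilon_V$ of the noise onto $V$ satisfies $\|\varepsilon_V\|_n\ge\sigma/2$. The component of the residual in $V$ starts at $\varepsilon_V$, and its norm never increases. Suppose that $\lambda_l<\lambda_*$ for some $l<m$. By \eqref{eq:ball}, this component has norm less than $\sigma/4$ at time $l$, and hence also at time $m$. The component of $\widehat F^{(m)}$ in $V$ then has norm at least $\sigma/4$. Since $f^*\perp V$, statement (i) holds.

Otherwise, all steps before time $m$ are taken at correlations of modulus at least $\lambda_*$. Steps in $V$ do not change the first $p_0$ correlations, and the risk is the sum of its parts in $V$ and $V^\perp$. This gives (ii).
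\end{proof}

\end{document}
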